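\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Flows, capacity and invariance\\ for degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symmetric degenerate elliptic operator on $\Ri^d$ in divergence
form with coefficients $c_{kl}\in W^{1,\infty}$. Invariance of $L_2(\Omega)$
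under its semigroup is known to imply invariance under the flows of the
fields $\sum_l c_{kl}\,\partial_l$. We prove the converse whenever $\Omega$
has locally finite perimeter, or merely satisfies an Osgood condition,
outside a closed set of zero Riesz $(d-1)$-capacity. Both conditions are
sharp, and in general the converse is false, even for coefficients in
$C^{1,\alpha}$ with $\alpha<1$. If the boundary is accessible from both
sides, as for a quasidisc, then the converse holds for all coefficients
exactly when the boundary has capacity zero. We find the corresponding
thresholds for each order of smoothness between one and two. For an
arbitrary measurable set the question is decided by one extremal operator.
\end{abstract}

\section{Introduction}\label{S1}

The semigroup of a degenerate elliptic operator on $\Ri^d$ may have
non-trivial invariant subspaces $L_2(\Omega)$. Ter Elst, Robinson and Sikora
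\cite{ERS1} showed that, under additional hypotheses, these subspaces can be
recognized from the flows determined by the coefficients. The purpose of
this paper is to find the range of validity of that principle. We start with
the notation.

First, let $d\geq2$ and let $\cc_1$ be the set of real, symmetric, positive
semidefinite matrices $C=(c_{kl})$ with entries in $W^{1,\infty}(\Ri^d)$.
Given $C\in\cc_1$ set $H_0\varphi=-\divv(C\nabla\varphi)$ for
$\varphi\in C_c^\infty(\Ri^d)$. We write $H$ for the Friedrichs extension of
$H_0$, $h$ for its form and $S_t=e^{-tH}$. The closure of
$\sum_l c_{kl}\,\partial_l$ generates a group $T^{(k)}$ on $L_2(\Ri^d)$. For
a measurable set $\Omega\subseteq\Ri^d$ the two properties to be compared
are the following.
\begin{itemize}
\item[\bf I.] $S_tL_2(\Omega)\subseteq L_2(\Omega)$ for every $t>0$.
\item[\bf II.] $T^{(k)}_tL_2(\Omega)=L_2(\Omega)$ for every $k$ and every
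$t\in\Ri$.
\end{itemize}
By \cite{ERS1}, Theorem~1.1, one always has I$\Rightarrow$II, and the
converse holds if $\Omega$ is open with locally Lipschitz boundary or if
$C_c^\infty(\Ri^d)$ is a core for $H$. The core condition is satisfied if
$c_{kl}\in W^{2,\infty}$. In \cite{ERS2} it is relaxed to a core condition on
$L_p$ for some $p$.

Secondly, for $\gamma\in[1,2]$ let $\cc_\gamma=\{A^\gamma:A\in\cc_1\}$, a
subset of $\cc_1$. Put $\Lambda^1=W^{1,\infty}(\Ri^d)$, and for $\gamma>1$
let $\Lambda^\gamma$ consist of the functions in $\Lambda^1$ whose gradient
is H\"older continuous of order $\gamma-1$. Each $C\in\cc_1$ with entries in
$\Lambda^\gamma$ belongs to $\cc_\gamma$ (Lemma~\ref{lroot}). The setting of
\cite{ERS1} is $\gamma=1$.

Thirdly, we need two subsets of $\partial\Omega$. For an open ball $V$ and
$t>0$ set
\[
\omega_V(t)=t^{-d}\,\big|\{(y,z)\in(V\cap\Omega)\times(V\setminus\Omega):
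|y-z|<t\}\big| .
\]
This is an averaged $L_1$-modulus of continuity of $\one_\Omega$. Call $V$
an \emph{Osgood ball} if
\begin{equation}\label{eosg}
\int_0^1\frac{t^{1-\gamma}}{\omega_V(t)}\,dt=\infty ,
\end{equation}
where $1/0=\infty$. The \emph{singular set} $\Sigma_\gamma\Omega$ is the
closed set of points which lie in no Osgood ball. If $\Omega$ has finite
perimeter in $V$ then $\omega_V(t)=O(t)$, so $V$ is an Osgood ball.

The \emph{accessible boundary} $\partial_a\Omega$ consists of the points
$\xi$ for which there are $\alpha\in(0,1/2]$ and $1$-Lipschitz curves
$\pi_0,\pi_1\colon[0,\alpha]\to\Ri^d$, starting at $\xi$, such that
\begin{equation}\label{eacc}
\one_\Omega=j\ \text{ a.e.\ on }B_{\pi_j(t)}(\alpha t)
\qquad(j=0,1,\ \ 0<t\leq\alpha).
\end{equation}
Here $B_x(r)$ is the open ball with centre $x$ and radius $r$. Thus $\xi$ is
the vertex of a twisted cone on each side of the boundary. If $\Omega$ and
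$\Ri^d\setminus\overline\Omega$ are uniform domains with the same boundary
then $\partial_a\Omega=\partial\Omega$, by the Arzel\`a--Ascoli theorem. This
applies to the interior of every planar quasicircle \cite{MS}.

Finally, a Borel set is called \emph{$\gamma$-polar} if its Riesz capacity
of order $d-2+\gamma$ is zero, i.e.\ if it carries no probability measure
$\mu$ with
\begin{equation}\label{eenergy}
\iint|\xi-\zeta|^{-(d-2+\gamma)}\,d\mu(\xi)\,d\mu(\zeta)<\infty .
\end{equation}

\begin{thm}\label{tmain}
Let $\gamma\in[1,2)$. For a measurable set $\Omega\subseteq\Ri^d$ introduce
the four statements below.
\begin{itemize}
\item[\rm(i)] $\Sigma_\gamma\Omega$ is $\gamma$-polar.
\item[\rm(ii)] {\rm I$\Leftrightarrow$II} for all $C\in\cc_\gamma$.
\item[\rm(iii)] {\rm I$\Leftrightarrow$II} for all $C=c\,I$ with
$0\leq c\in\Lambda^\gamma$.
\item[\rm(iv)] $\partial_a\Omega$ is $\gamma$-polar.
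\end{itemize}
Then {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}. In
particular, if $\partial_a\Omega=\partial\Omega$ then each statement holds if
and only if $\partial\Omega$ is $\gamma$-polar.
\end{thm}

Borel sets of $\sigma$-finite $(d-2+\gamma)$-dimensional Hausdorff measure
are $\gamma$-polar and those of larger Hausdorff dimension are not
(\cite{Mat}, Chapter~8). This gives the following special cases.

\begin{cor}\label{cmain}
If $\Omega$ has locally finite perimeter outside a closed set of
$\sigma$-finite $(d-1)$-dimensional Hausdorff measure then
{\rm I$\Leftrightarrow$II} for all $W^{1,\infty}$-coefficients. If $\Omega$
is the von Koch snowflake domain then {\rm I$\Leftrightarrow$II} for all
$C\in\cc_\gamma$, where $\gamma\in[1,2)$, if and only if
$\gamma\geq\log4/\log3$.
\end{cor}

Hence the additional hypotheses of \cite{ERS1} cannot simply be omitted.
Nor can (\ref{eosg}) be replaced by a weaker restriction on the modulus.

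\begin{thm}\label{tsharp}
Let $\gamma\in[1,2)$ and let $\omega\colon[0,1]\to[0,1]$ be concave and
non-decreasing, with $\omega(0)=0$, $\omega(1)=1$ and
$\int_0^1t^{1-\gamma}\omega(t)^{-1}dt<\infty$. In each dimension $d\geq2$
there are an open set $\Omega$, with $\omega_V(t)=O(\omega(t))$ as $t\to0$
for every ball $V$, and a function $0\leq c\in\Lambda^\gamma$ such that for
$C=c\,I$ Condition~{\rm II} holds and Condition~{\rm I} fails.
\end{thm}

The choice $\omega(t)=t^{1-\gamma/2}$ gives a counterexample for every
$\gamma<2$. So $W^{2,\infty}$ is optimal in the H\"older scale for the
equivalence on all sets.

For general sets there is a gap between the capacity conditions in
Theorem~\ref{tmain}, and (i) is not necessary for (ii) (see
Example~\ref{xlayers}). The next criterion is less explicit, but it is exact
for every measurable set.

\begin{thm}\label{text}
For each measurable $\Omega$ there is an $A_\Omega\in\cc_1$ with the
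following property. For each $\gamma\in[1,2]$ one has
{\rm I$\Leftrightarrow$II} for all $C\in\cc_\gamma$ if and only if
Condition~{\rm I} holds for the single matrix $C=A_\Omega^\gamma$.
\end{thm}

An elementary variation explains what the flows detect when no hypothesis is
made.

\begin{prop}\label{pvar}
For $C\in\cc_1$ and measurable $\Omega$, Condition~{\rm II} is equivalent to
each of the following.
\begin{itemize}
\item[\bf III.] $L_2(\Omega)$ is invariant under the semigroup with
coefficient matrix $C^2$.
\item[\bf IV.] Some self-adjoint extension of $H_0$ generates a submarkovian
semigroup which leaves $L_2(\Omega)$ invariant.
\end{itemize}
Moreover, {\rm I$\Leftrightarrow$II} for all $\Omega$ if $C\in\cc_2$.
\end{prop}

The result of \cite{ERS1} for Lipschitz boundaries rests on the zero flux
criterion of Robinson and Sikora \cite{RS1}. Fractal boundaries are treated
in \cite{ERS2} and \cite{RS2} in terms of an assumed order of degeneracy at
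the boundary. The closest sharp result is that of Lehrb\"ack and Robinson
\cite{LR}. They take a domain with Ahlfors $s$-regular boundary and a local
uniformity property, assume that $C$ is comparable with
$\dist(\cdot,\partial\Omega)^\gamma I$, and prove that Markov uniqueness on
$\Omega$ is equivalent to $s\leq d-2+\gamma$. Thus the critical dimension,
including the value $\log4/\log3$ for the snowflake, already occurs in their
work. Riesz capacity plays a similar role for censored stable processes
\cite{BBC}.

The main difference here is that no order of degeneracy is assumed. The
matrix need not vanish on $\partial\Omega$ and its rank may vary. Therefore
cut-off functions built from the distance to the boundary are not adequate,
and we construct instead functions which are adapted to the flows.

\section{Flows}\label{S2}

In this section we express Condition~II as a tangency condition and derive
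the estimates which follow from it. All functions are real and
$u=\one_\Omega$. Matrices carry the Hilbert--Schmidt norm. The letter
$\kappa$ denotes positive constants whose value may change.

A field $b\in W^{1,\infty}(\Ri^d;\Ri^d)$ generates a group of maps $\Phi_t$
of $\Ri^d$ with Lipschitz constants at most $e^{\kappa|t|}$. Set
$T_t\varphi=\varphi\circ\Phi_t$. The generator $Y$ of $T$ on $L_2$ equals
$b\cdot\nabla$ on $W^{1,2}$, and $C_c^\infty$ is a core for both $Y$ and
$Y^*$ (see \cite{ERS1}, Sections~1 and~2). We call $b$ \emph{tangent} to
$\Omega$ if
\[
\int_\Omega\divv(\varphi\,b)=0\qquad\text{for all }\varphi\in C_c^\infty(\Ri^d).
\]
A matrix is called tangent if its columns are tangent. The identity extends
to compactly supported Lipschitz $\varphi$, so the tangent fields form a
module over $W^{1,\infty}$. A pointwise limit of tangent fields which are
bounded in $W^{1,\infty}$ is tangent, by weak$^*$ convergence of the
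derivatives.

The equivalence in the first lemma is implicit in \cite{ERS1}, Section~3.

\begin{lemma}\label{ltan}
The field $b$ is tangent if and only if $T_tL_2(\Omega)=L_2(\Omega)$ for all
$t$. In that case $\Phi_t(\Sigma_\gamma\Omega)=\Sigma_\gamma\Omega$. In
particular Condition~{\rm II} means that $C$ is tangent.
\end{lemma}

\begin{proof}
For $\varphi,\psi\in C_c^\infty$ one has
$(uY\varphi,\psi)-(u\varphi,Y^*\psi)=\int_\Omega\divv(\varphi\psi b)$. By the
core properties, $b$ is tangent if and only if $Y$, or equivalently $T$,
commutes with multiplication by $u$. This means that $u\circ\Phi_t=u$ a.e.\
for all $t$, which is the stated invariance.

Now let $x$ lie in an Osgood ball $V$ and choose a ball $V'$ with
$\Phi_t(x)\in V'\subseteq\Phi_t(V)$. If $L\geq1$ is a bi-Lipschitz constant
of $\Phi_t$ then a change of variables gives
$\omega_{V'}(r)\leq L^{3d}\omega_V(Lr)$. So $V'$ is an Osgood ball. The same
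applies with $-t$ in place of $t$.
\end{proof}

If $P,Q$ are symmetric matrices and $f$ is $L$-Lipschitz on an interval
containing their spectra then
\begin{equation}\label{eHS}
\|f(P)-f(Q)\|\leq L\,\|P-Q\| .
\end{equation}
Indeed
$\|f(P)-f(Q)\|^2=\sum_{i,j}|f(\lambda_i)-f(\lambda_j')|^2\langle e_i,e_j'\rangle^2$
in terms of the eigenvalues and orthonormal eigenvectors. In particular
$\cc_\gamma\subseteq\cc_1$.

\begin{lemma}\label{lpower}
Let $A\in\cc_1$ and $\beta,\gamma\in[1,2]$. If $A^\gamma$ is tangent then so
is $A^\beta$.
\end{lemma}

\begin{proof}
Set $f_\eps(r)=((r-\eps)_+)^\beta$ and $g_\eps(r)=r^{-\gamma}f_\eps(r)$, with
$g_\eps(0)=0$. Then $g_\eps(A)$ is bounded and Lipschitz by (\ref{eHS}). So
$f_\eps(A)=A^\gamma g_\eps(A)$ is tangent. These matrices are bounded in
$W^{1,\infty}$, again by (\ref{eHS}), and converge to $A^\beta$ as
$\eps\to0$.
\end{proof}

The next lemma is a matrix form of Glaeser's inequality. The case $\gamma=2$
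is the theorem of Phillips and Sarason \cite{PS}.

\begin{lemma}\label{lroot}
If $C\in\cc_1$ has entries in $\Lambda^\gamma$ then $C\in\cc_\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma>1$, $C_\eps=C+\eps I$ and $g=\langle v,C_\eps v\rangle$ with
$|v|\leq2$. Since $g>0$, Taylor's formula gives
$t\,|\partial_mg|\leq g+\kappa t^\gamma$ for all $t>0$. Hence
$|\partial_mg|\leq\kappa\,g^{1-1/\gamma}$. Fix $x$ and let $e_i$ be
orthonormal eigenvectors of $C_\eps(x)$ with eigenvalues $\lambda_i$.
Choosing $v=e_i$ and $v=e_i\pm e_j$ one finds
\[
|\langle e_i,\partial_mC(x)e_j\rangle|
\leq\kappa\,(\lambda_i\vee\lambda_j)^{1-1/\gamma}.
\]
The corresponding entry of $\partial_m(C_\eps^{1/\gamma})(x)$ is obtained by
multiplying with the divided difference of $r\mapsto r^{1/\gamma}$ at
$\lambda_i,\lambda_j$ (\cite{Bha}, Theorem~V.3.3). By concavity this factor
is at most $(\lambda_i\vee\lambda_j)^{1/\gamma-1}$. So $C_\eps^{1/\gamma}$ is
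Lipschitz uniformly in $\eps$. Let $\eps\to0$.
\end{proof}

Fix $0\leq\tau\in C_c^\infty(B_0(1))$ with integral one. For
$f\in L_{1,\rm loc}$ and $t>0$ set
\[
\tau_t=t^{-d}\tau(\cdot/t),\qquad f_t=\tau_t*f,\qquad
O_tf(x)=t^{-d}\int_{B_x(t)}|f(y)-f(x)|\,dy .
\]
For $A=(a_{kl})\in\cc_1$ let $A\nabla f$ be the distribution with components
$\sum_l(\partial_l(a_{kl}f)-(\partial_la_{kl})f)$. Thus $A$ is tangent if and
only if $A\nabla u=0$. We need a pointwise version of Friedrichs' commutator
estimate (compare \cite{ERS1}, Proposition~2.1).

\begin{lemma}\label{lcomm}
If $A\in\cc_1$ and both $f$ and $G=A\nabla f$ are locally integrable then
\[
t\,|\nabla f_t(x)|+|A(x)\nabla f_t(x)-G_t(x)|\leq\kappa\,O_tf(x)
\]
for all $x$ and $t>0$, with $\kappa$ depending only on $A$ and $\tau$.
\end{lemma}

\begin{proof}
Neither side changes if a constant is added to $f$, so assume $f(x)=0$. The
bound on the first term is then clear. The $k$-th component of the vector in
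the second term is
\[
\sum_l\int\Big((\partial_l\tau_t)(x-y)\,(a_{kl}(x)-a_{kl}(y))
+\tau_t(x-y)\,(\partial_la_{kl})(y)\Big)f(y)\,dy .
\]
The kernel is supported in $B_x(t)$ and bounded by $\kappa t^{-d}$.
\end{proof}

Now let $\gamma\in[1,2)$ and $s=1-\gamma/2$. Define
\[
Nf(x)=\Big(\int\frac{|f(x)-f(y)|^2}{|x-y|^{d+2s}}\,dy\Big)^{1/2},
\qquad q(f)=\|f\|_2^2+\|Nf\|_2^2 ,
\]
also for vector-valued $f$. Then $q^{1/2}$ is a norm for the Sobolev space
$W^{s,2}(\Ri^d)$. Since $d-2s=d-2+\gamma$, a compact set $K$ is
$\gamma$-polar if and only if there are Schwartz functions $\eta$, with
$\eta\geq1$ near $K$, for which $q(\eta)$ is arbitrarily small (\cite{AH},
Section~2.2).

\begin{lemma}\label{linter}
If $A\in\cc_1$ then
$\int\langle\nabla\eta,A^\gamma\nabla\eta\rangle
\leq\kappa\,(q(\eta)+q(A\nabla\eta))$ for all $\eta\in W^{1,2}(\Ri^d)$.
\end{lemma}

\begin{proof}
Set $G=A\nabla\eta$. Let $e$ be a unit eigenvector of $A(x)$ with eigenvalue
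$r>0$. We mollify at the scale $r$. At the point $x$ one has
\[
r\langle e,\nabla\eta\rangle
=\langle e,G-G_r\rangle+\langle e,G_r-A\nabla\eta_r\rangle
+r\langle e,\nabla\eta_r\rangle .
\]
By Lemma~\ref{lcomm} this is bounded in absolute value by
$\kappa\,(O_rG+O_r\eta)$. But $O_rf\leq\kappa\,r^sNf$ by the Cauchy--Schwarz
inequality. Since $2-2s=\gamma$ it follows that
\[
r^\gamma\langle e,\nabla\eta(x)\rangle^2\leq\kappa\,(NG(x)^2+N\eta(x)^2).
\]
Sum over an orthonormal eigenbasis of $A(x)$ and integrate.
\end{proof}

The next proposition is the key step. We minimize a regularized Sobolev norm
and show that the minimizer has an extra derivative along each flow which
preserves the constraint. This is in the spirit of Nirenberg's method of
tangential difference quotients.

\begin{prop}\label{pcut}
Let $A\in\cc_1$ and $\gamma\in[1,2)$. Let $K$ be a compact $\gamma$-polar set
which is invariant under the flows of the columns of $A$. Then there are
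$\eta_n\in W^{1,2}(\Ri^d)$, with $0\leq\eta_n\leq1$ and $\eta_n=1$ on a
neighbourhood of $K$, such that
\[
\lim_{n\to\infty}\Big(\|\eta_n\|_2^2
+\int\langle\nabla\eta_n,A^\gamma\nabla\eta_n\rangle\Big)=0 .
\]
\end{prop}

\begin{proof}
First, let $\ck$ be the closure in $W^{1,2}$ of the convex set of functions
which are at least one a.e.\ on some neighbourhood of $K$. For $\eps>0$ the
form
\[
p(\zeta)=q(\zeta)+\eps\,\|\nabla\zeta\|_2^2
\]
defines an equivalent Hilbert norm on $W^{1,2}$. So it has a unique minimizer
$\eta$ on $\ck$. Set $m_\eps=p(\eta)$. Since $K$ is $\gamma$-polar,
$m_\eps\to0$ as $\eps\to0$. All constants below are independent of $\eps$.

Secondly, let $b$ be a column of $A$ and $T$ its flow. Then $T_t$ is an
isomorphism of $W^{1,2}$, and $T_t\ck=\ck$ because $\Phi_t(K)=K$. Hence
$T_t\eta$ minimizes $p_t(\zeta)=p(T_{-t}\zeta)$ on $\ck$. The maps
$\Phi_{\pm t}$ distort distances and volumes by factors between
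$e^{-\kappa|t|}$ and $e^{\kappa|t|}$. Changing variables in each of the three
terms of $p$ gives $e^{-\kappa|t|}p\leq p_t\leq e^{\kappa|t|}p$. Therefore
the associated symmetric bilinear forms satisfy
\[
|(p-p_t)(\zeta,\zeta')|\leq\kappa\,|t|\,p(\zeta)^{1/2}p(\zeta')^{1/2}
\qquad(|t|\leq1).
\]
Set $w=T_t\eta-\eta$. The variational inequalities for the two minimizers
give $p(\eta,w)\geq0$ and $p_t(T_t\eta,w)\leq0$. Consequently
\[
p(w)=p(T_t\eta,w)-p(\eta,w)\leq(p-p_t)(T_t\eta,w)
\leq\kappa\,|t|\,m_\eps^{1/2}\,p(w)^{1/2}.
\]
Thus $q(t^{-1}(T_t\eta-\eta))\leq\kappa\,m_\eps$. As $t\to0$ the difference
quotients converge in $L_2$ to $b\cdot\nabla\eta$. So
$q(b\cdot\nabla\eta)\leq\kappa\,m_\eps$ by Fatou's lemma.

Thirdly, summing over the columns and using Lemma~\ref{linter} one obtains
\[
\|\eta\|_2^2+\int\langle\nabla\eta,A^\gamma\nabla\eta\rangle\leq\kappa\,m_\eps .
\]
The left side is continuous on $W^{1,2}$. So, with an arbitrarily small
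error, $\eta$ can be replaced by a function $\zeta$ which is at least one
near $K$. Passing to $(0\vee\zeta)\wedge1$ does not increase the left side.
Now let $\eps\to0$.
\end{proof}

\section{Semigroup invariance}\label{S3}

This section contains the proofs of Theorem~\ref{tmain} and
Proposition~\ref{pvar}. Write
$\Gamma(\varphi)=\langle\nabla\varphi,C\nabla\varphi\rangle$, so that
$h(\varphi)=\int\Gamma(\varphi)$ on $W^{1,2}\subseteq D(h)$. We use three
standard facts.

First, $h$ is lower semicontinuous: if $\varphi_n\to\varphi$ in $L_2$ and
$h(\varphi_n)$ is bounded then $\varphi\in D(h)$ and
$h(\varphi)\leq\liminf h(\varphi_n)$. Secondly, $h$ is local:
$h(\varphi,\psi)=0$ if $\varphi,\psi\in D(h)$ and $\varphi\psi=0$. Thirdly,
\begin{equation}\label{ecrit}
\text{Condition I holds}\quad\Longleftrightarrow\quad
u\varphi\in D(h)\ \text{ for all }\varphi\in C_c^\infty(\Ri^d).
\end{equation}
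For the last two see \cite{ER}, Proposition~2.1, and \cite{ERS1}, Section~3.

We begin away from the singular set. The logarithmic cut-off used in
\cite{RS1} and \cite{ERS1} is replaced by an average of mollifications of
$u$ over many scales.

\begin{prop}\label{posg}
Let $\gamma\in[1,2)$ and $C=A^\gamma$ with $A\in\cc_1$ tangent. If $V$ is an
Osgood ball and $\varphi\in C_c^\infty(V)$ then $u\varphi\in D(h)$.
\end{prop}

\begin{proof}
If $\omega_V$ vanishes somewhere then $u$ is a.e.\ constant on $V$ and there
is nothing to prove. Otherwise $m(t)=t^{1-\gamma}/\omega_V(t)$ is continuous
on $(0,\infty)$. Let $0<t_1<\dist(\supp\varphi,V^{\rm c})$. By (\ref{eosg})
there is a $t_0\in(0,t_1)$ with $\int_{t_0}^{t_1}m=1$. Then
\[
v=\int_{t_0}^{t_1}m(t)\,u_t\,dt
\]
is smooth and $0\leq v\leq1$. Moreover, $v\varphi\to u\varphi$ in $L_2$ as
$t_1\to0$.

Let $e$ be a unit eigenvector of $A(x)$ with eigenvalue $r>0$. Since
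$A\nabla u=0$, Lemma~\ref{lcomm} gives
$(r\vee t)\,|\langle e,\nabla u_t(x)\rangle|\leq\kappa\,O_tu(x)$. Hence, by
the Cauchy--Schwarz inequality,
\[
r^\gamma\langle e,\nabla v(x)\rangle^2
\leq\kappa\int_{t_0}^{t_1}m(t)^2\,t^{\gamma-1}\,O_tu(x)^2\,dt\;
\int_0^\infty\frac{r^\gamma\,t^{1-\gamma}}{(r\vee t)^2}\,dt .
\]
The last integral equals $(2-\gamma)^{-1}+\gamma^{-1}$, independently of $r$.
Further $O_tu\leq\kappa$, and $\int_{\supp\varphi}O_tu\leq2\,\omega_V(t)$ for
$t\leq t_1$. Summing over an eigenbasis and integrating one finds
\[
\int_{\supp\varphi}\Gamma(v)
\leq\kappa\int_{t_0}^{t_1}m(t)^2\,t^{\gamma-1}\,\omega_V(t)\,dt
=\kappa\int_{t_0}^{t_1}m=\kappa .
\]
Therefore $h(v\varphi)\leq2h(\varphi)+2\kappa\|\varphi\|_\infty^2$ uniformly
in $t_1$, and lower semicontinuity applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
``(i)$\Rightarrow$(ii)''. Let $C=A^\gamma$ satisfy Condition~II. Then $A$ is
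tangent by Lemmas~\ref{ltan} and~\ref{lpower}. Write
$\Sigma=\Sigma_\gamma\Omega$.

First let $\psi\in C_c^\infty(\Ri^d\setminus\Sigma)$. Then $u\psi\in D(h)$ by
Proposition~\ref{posg} and a partition of unity. Locality gives
$h(\psi)=h(u\psi)+h((1-u)\psi)$. So
\begin{equation}\label{econtr}
u\psi\in D(h)\quad\text{and}\quad h(u\psi)\leq h(\psi).
\end{equation}
By mollification and lower semicontinuity (\ref{econtr}) extends to all
$\psi\in W^{1,2}$ with compact support in $\Ri^d\setminus\Sigma$.

Next let $\varphi\in C_c^\infty(\Ri^d)$ and choose
$0\leq\chi\in C_c^\infty(\Ri^d)$ equal to one on $\supp\varphi$. The columns
of $\chi A$ are tangent, so their flows preserve $\Sigma$ by
Lemma~\ref{ltan}. They also fix every point outside $\supp\chi$. Hence they
preserve the compact $\gamma$-polar set $K=\Sigma\cap\supp\chi$. Let $\eta_n$
be given by Proposition~\ref{pcut} for $\chi A$ and $K$. Then
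$\psi_n=(1-\eta_n)\varphi$ has compact support in $\Ri^d\setminus\Sigma$.
Since $(\chi A)^\gamma=C$ on $\supp\varphi$, the bound
\[
h(u\psi_n)\leq h(\psi_n)
\leq2h(\varphi)+2\|\varphi\|_\infty^2\int_{\supp\varphi}\Gamma(\eta_n)
\]
is uniform in $n$. But $u\psi_n\to u\varphi$ in $L_2$. So $u\varphi\in D(h)$
and Condition~I follows from (\ref{ecrit}).

\smallskip
``(ii)$\Rightarrow$(iii)''. This follows from Lemma~\ref{lroot}.

\smallskip
``(iii)$\Rightarrow$(iv)''. Suppose that $\partial_a\Omega$ is not
$\gamma$-polar. The points $\xi$ with $|\xi|\leq n$ which satisfy
(\ref{eacc}) with $\alpha=1/n$ form a compact set, by the Arzel\`a--Ascoli
theorem, and these sets exhaust $\partial_a\Omega$. So there are an $\alpha$,
a compact set $E$ of points satisfying (\ref{eacc}) with this $\alpha$, and a
probability measure $\mu$ on $E$ satisfying (\ref{eenergy}).

First we define the coefficient. Let $F$ be the closed set of points which
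have no neighbourhood on which $u$ is a.e.\ constant. Then $E\subseteq F$.
Set $\delta=\dist(\cdot,F)$. The regularized distance $\Delta$ is comparable
with $\delta$, is smooth off $F$, and satisfies $|\nabla\Delta|\leq\kappa$
and $|\nabla^2\Delta|\leq\kappa/\delta$ there (\cite{Ste}, Section~VI.2). Put
\[
\rho=\Delta/(1+\Delta),\qquad c=\rho^\gamma,\qquad C=c\,I .
\]
Then $\rho$ is Lipschitz and comparable with $\delta\wedge1$. Off $F$ one has
$|\nabla c|\leq\kappa\rho^{\gamma-1}$ and
$|\nabla^2c|\leq\kappa\rho^{\gamma-2}$. Hence $c\in\Lambda^\gamma$: for
$\gamma>1$ estimate $\nabla c(x)-\nabla c(y)$ by the second bound if
$2|x-y|<\delta(x)\wedge1$ and by the first otherwise. The matrices
$(\rho-\eps)_+I$ are tangent because $u$ is locally constant off $F$. So
$\rho I$ is tangent, and Condition~II holds by Lemmas~\ref{lpower}
and~\ref{ltan}.

Secondly, let $U=\{x:\dist(x,E)<1\}$. For $\xi\in E$ and
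$\varphi\in C_c^\infty(\Ri^d)$ set
\[
W_\xi=\{x\in U:|x-\xi|<4\delta(x)/\alpha\},\qquad
R\varphi(\xi)=\int_{W_\xi}\delta^{1-d}\,|\nabla\varphi| .
\]
On $W_\xi\cap W_\zeta$ one has $|x-\xi|+|\xi-\zeta|\leq12\,\delta(x)/\alpha$.
Therefore
\[
\int_{W_\xi\cap W_\zeta}\delta^{2-2d-\gamma}
\leq\kappa\int_{\Ri^d}(|x-\xi|+|\xi-\zeta|)^{2-2d-\gamma}\,dx
\leq\kappa\,|\xi-\zeta|^{2-d-\gamma}.
\]
By Fubini's theorem, the Cauchy--Schwarz inequality and (\ref{eenergy}),
\begin{equation}\label{etrace}
\Big(\int R\varphi\,d\mu\Big)^2
\leq\Big(\int_U\delta^\gamma|\nabla\varphi|^2\Big)
\iint\Big(\int_{W_\xi\cap W_\zeta}\delta^{2-2d-\gamma}\Big)d\mu(\xi)\,d\mu(\zeta)
\leq\kappa\int_Uc\,|\nabla\varphi|^2 .
\end{equation}

Thirdly, fix $\xi\in E$ with curves $\pi_0,\pi_1$. Let $g_j(t)$ be the mean
of $\varphi$ over the ball $V_{j,t}=B_{\pi_j(t)}(\alpha t/2)$. Then
$g_j(t)\to\varphi(\xi)$ as $t\to0$, and
$|g_j'(t)|\leq\kappa\,t^{-d}\int_{V_{j,t}}|\nabla\varphi|$ for a.e.\ $t$. If
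$x\in V_{j,t}$ then $\alpha t/2\leq\delta(x)\leq|x-\xi|<2t$. So $x\in W_\xi$
and $t>\delta(x)/2$. Integration in $t$ now gives
\begin{equation}\label{ejump}
|g_1(\alpha)-g_0(\alpha)|\leq\kappa\,R\varphi(\xi),
\end{equation}
with $\kappa$ independent of $\xi$ and $\varphi$. This is the usual potential
estimate along a John curve.

Finally assume Condition~I. Choose $\psi\in C_c^\infty$ equal to one on $U$.
By (\ref{ecrit}) there are $\varphi_n\in C_c^\infty$ which converge to
$u\psi$ in $D(h)$. Then $c^{1/2}\nabla\varphi_n$ converges in $L_2$. The
limit vanishes on $F$, where $c=0$. It also vanishes on $U\setminus F$, where
$c$ is locally bounded below and $u\psi$ is locally constant. Thus
$\int R\varphi_n\,d\mu\to0$ by (\ref{etrace}). On the other hand, for each
$\xi\in E$ the left side of (\ref{ejump}), formed with $\varphi_n$, tends to
one by (\ref{eacc}). So $\liminf R\varphi_n\geq\kappa^{-1}$ on $E$, which
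contradicts Fatou's lemma. Hence Condition~I fails, and so does (iii).

The last assertion of the theorem follows because
$\Sigma_\gamma\Omega\subseteq\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pvar}]
``II$\Leftrightarrow$III''. If $C$ is tangent then $|C\nabla u_t|\leq\kappa$
by Lemma~\ref{lcomm}. So $\int|C\nabla(u_t\varphi)|^2$ is bounded as $t\to0$
for each $\varphi\in C_c^\infty$, and III follows from lower semicontinuity
and (\ref{ecrit}), applied to $C^2$. Conversely, III implies that $C^2$ is
tangent, by the implication I$\Rightarrow$II for $C^2$. Then $C$ is tangent
by Lemma~\ref{lpower}. If $C=A^2$ with $A\in\cc_1$ then this equivalence for
$A$, together with Lemma~\ref{lpower}, gives the last assertion.

``II$\Rightarrow$IV''. For $\varphi,\psi\in C_c^\infty$ the field
$C\nabla\varphi$ is tangent. Hence
\begin{equation}\label{egreen}
\int_\Omega\psi\,H_0\varphi=\int_\Omega\langle\nabla\psi,C\nabla\varphi\rangle
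=\int_\Omega\varphi\,H_0\psi .
\end{equation}
So $u\varphi\mapsto uH_0\varphi$ is a well-defined positive symmetric
operator on $L_2(\Omega)$. Smooth normal contractions operate on its form, so
its Friedrichs extension generates a submarkovian semigroup (\cite{FOT},
Theorem~3.1.1). The same holds on $\Omega^{\rm c}$. The direct sum of the two
extensions is the required extension of $H_0$.

``IV$\Rightarrow$II''. The extension commutes with multiplication by $u$. So
the outer terms of (\ref{egreen}) are equal. Taking $\psi=1$ near
$\supp\varphi$ gives $\int_\Omega H_0\varphi=0$ for all
$\varphi\in C_c^\infty$. Applying this to a product $\varphi\psi$ one obtains
all of (\ref{egreen}), and thus $\int_\Omega\divv(\psi\,C\nabla\varphi)=0$.
Now take $\varphi=x_k$ near $\supp\psi$.
\end{proof}

\section{Optimality properties}\label{S4}

In this section we prove Theorems~\ref{tsharp} and~\ref{text}.

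First, we recall Rohde's snowflakes \cite{Roh} (see also \cite{HM}). Fix
$p\in(1/4,1/2)$ and start with the boundary of the unit square. At each step
either divide every edge into four equal parts, or replace every edge by the
outward von Koch arc made of four segments of relative length $p$. After $n$
steps there are $4^{n+1}$ edges of a common length $\ell_n$. For every
sequence of choices the polygons converge to a quasicircle $J$. Thus $J$ is a
Jordan curve, and there is an $L$ such that any $x,y\in J$ are joined by a
subarc of diameter at most $L|x-y|$. The vertices of the $n$-th polygon
divide $J$ into $4^{n+1}$ arcs, those of generation $n$, with diameters
between $\ell_n$ and $\kappa\,\ell_n$.

\begin{proof}[Proof of Theorem~\ref{tsharp}]
Since $\gamma<2$ one can choose $p$ with $\theta=(4p^\gamma)^{-1}<1$. Set
$\ell_0=1$ and
\[
\ell_{n+1}=\begin{cases}
p\,\ell_n&\text{if }4^{n+1}(p\,\ell_n)^2\leq\omega(p\,\ell_n),\\
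\ell_n/4&\text{otherwise.}\end{cases}
\]
Let $J$ be the resulting curve, $\Omega_0$ the domain it bounds and
$\Omega=\Omega_0\times\Ri^{d-2}$. Then
$\partial_a\Omega=\partial\Omega=J\times\Ri^{d-2}$.

First, concavity gives $\omega(t/4)\geq\omega(t)/4$. Hence
$4^n\ell_n^2\leq\omega(\ell_n)$ for all $n$, by induction. If
$\ell_{n+1}<t\leq\ell_n$ then the $t$-neighbourhood of $J$ has area at most
$\kappa\,4^n\ell_n^2\leq4\kappa\,\omega(t)$. It follows that
$\omega_V(t)=O(\omega(t))$ for every ball $V$.

Secondly, set $w_n=4^{-n}\ell_n^{-\gamma}$. In the first case of the
recursion $w_{n+1}=\theta w_n$. In the second case
$\omega(\ell_{n+1})\leq\omega(p\,\ell_n)<4^{n+1}p^2\ell_n^2\leq4^{n+2}\ell_{n+1}^2$.
So in both cases
\[
w_{n+1}\leq\theta\,w_n+4\,\ell_{n+1}^{2-\gamma}/\omega(\ell_{n+1}).
\]
The intervals $[\ell_n/2,\ell_n]$ are disjoint, whence
\[
\sum_n\ell_n^{2-\gamma}/\omega(\ell_n)
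\leq2\int_0^1t^{1-\gamma}\omega(t)^{-1}\,dt<\infty .
\]
Therefore $\sum_nw_n<\infty$.

Thirdly, let $\nu$ be the probability measure on $J$ which gives mass
$4^{-n-1}$ to each arc of generation $n$. Fix $k$ with $2^k>L$. If $n\geq k$
and $x,y\in J$ satisfy $|x-y|<\ell_n$ then they are joined by a subarc of
diameter less than $\ell_{n-k}$. So they lie in equal or adjacent arcs of
generation $n-k$. Hence $\nu(B_x(\ell_n))\leq\kappa\,4^{-n}$ for all $n$, and
\[
\int|x-y|^{-\gamma}\,d\nu(y)
\leq1+\sum_n\ell_{n+1}^{-\gamma}\,\nu(B_x(\ell_n))\leq1+\kappa\sum_nw_n
\]
uniformly for $x\in J$. If $d=2$ then $\mu=\nu$ satisfies (\ref{eenergy}). If
$d>2$ then so does the product of $\nu$ with Lebesgue measure on
$[0,1]^{d-2}$, because
\[
\int_{\Ri^{d-2}}(r^2+|z|^2)^{-(d-2+\gamma)/2}\,dz=\kappa\,r^{-\gamma}.
\]
Thus $\partial_a\Omega$ is not $\gamma$-polar, and Statement~(iii) of
Theorem~\ref{tmain} fails.
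\end{proof}

Theorem~\ref{text} depends on the existence of a largest tangent matrix, up
to constants.

\begin{prop}\label{pmax}
For each measurable $\Omega$ there is a tangent $A_\Omega\in\cc_1$ such that
$b\,b^T\leq\kappa\,\|b\|_{W^{1,\infty}}^2\,A_\Omega^2$ on $\Ri^d$ for all
tangent fields $b$.
\end{prop}

\begin{proof}
For a matrix $M$ with $d$ rows let $\sigma_1(M)\geq\dots\geq\sigma_d(M)$ be
the eigenvalues of $(MM^T)^{1/2}$. They are $1$-Lipschitz functions of $M$,
and they do not decrease when columns are appended. Let $\cm$ be the set of
tangent matrices, with $d$ rows and any finite number of columns, which are
$1$-Lipschitz and bounded in norm by one. The functions
\[
r_j(x)=\sup\{\sigma_j(M(x)):M\in\cm\}
\]
are $1$-Lipschitz with values in $[0,1]$.

First we construct one tangent matrix $M$ such that
\begin{equation}\label{esing}
\sigma_j(M(x))\geq r_j(x)/3\qquad\text{for all $j$ and $x$.}
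\end{equation}
It suffices to do this for fixed $j$ and place the resulting matrices side by
side. By the Vitali covering lemma there are countably many points $x_i$,
with $t_i=r_j(x_i)>0$, such that the balls $B_{x_i}(t_i/50)$ are disjoint and
the balls $V_i=B_{x_i}(t_i/10)$ cover $\{r_j>0\}$. Set $V_i'=B_{x_i}(t_i/5)$.
If two of the $V_i'$ meet then the ratio of their radii lies in $[2/3,3/2]$.
By comparison of volumes each meets a bounded number of the others. So the
$V_i'$ can be divided into finitely many families of pairwise disjoint balls.

Choose $M_i\in\cm$ with $\sigma_j(M_i(x_i))\geq t_i/2$. By the singular value
decomposition there is a constant matrix $P_i$, with $j$ columns and operator
norm at most one, such that the columns of $M_i(x_i)P_i$ are orthogonal and
of length $t_i/2$. Now $M_iP_i$ is tangent and $1$-Lipschitz. Hence
\[
\|M_iP_i\|\leq\kappa\,t_i\ \text{ on }V_i',\qquad
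\sigma_j(M_iP_i)\geq2t_i/5\geq r_j/3\ \text{ on }V_i .
\]
Take $\chi_i\in C_c^\infty(V_i')$ with $0\leq\chi_i\leq1$, $\chi_i=1$ on
$V_i$ and $|\nabla\chi_i|\leq\kappa/t_i$. The tangent matrices
$\chi_iM_iP_i$ are bounded in $W^{1,\infty}$ uniformly in $i$. Within one
family they have disjoint supports, so their sum is bounded, Lipschitz and
tangent. Placing these finitely many sums side by side gives (\ref{esing}).

Secondly, set $Q=MM^T$ and $A_\Omega=Q^{1/2}$. Then $A_\Omega$ is a diagonal
block of the modulus of the symmetric matrix
$\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$. So
$A_\Omega\in\cc_1$ by (\ref{eHS}). Since $Q$ is tangent, so is $A_\Omega$, by
Lemma~\ref{lpower}.

Thirdly, let $b$ be tangent with $\|b\|_{W^{1,\infty}}\leq1$ and let $M'$ be
$M$ with the column $b$ appended. A fixed multiple of $M'$ lies in $\cm$. So
$\sigma_j(M')\leq\kappa\,r_j\leq3\kappa\,\sigma_j(M)$ for all $j$. Therefore
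\[
1+\langle b,(Q+\eps I)^{-1}b\rangle
=\frac{\det(Q+bb^T+\eps I)}{\det(Q+\eps I)}
=\prod_{j=1}^d\frac{\sigma_j(M')^2+\eps}{\sigma_j(M)^2+\eps}\leq\kappa
\]
for all $\eps>0$. Hence $bb^T\leq\kappa\,(Q+\eps I)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{text}]
The matrix $A_\Omega^\gamma$ belongs to $\cc_\gamma$ and satisfies
Condition~II. So the stated condition is necessary.

Conversely, suppose that $A_\Omega^\gamma$ satisfies Condition~I and let
$h_\Omega$ be its closed form. If $C=A^\gamma$ satisfies Condition~II then
$A$ is tangent. Applying Proposition~\ref{pmax} to its columns gives
$A^2\leq\kappa A_\Omega^2$. The function $r\mapsto r^{\gamma/2}$ is operator
monotone (\cite{Bha}, Theorem~V.1.9). Hence $C\leq\kappa A_\Omega^\gamma$,
and consequently $D(h_\Omega)\subseteq D(h)$. So $C$ satisfies Condition~I
by (\ref{ecrit}).
\end{proof}

If $\partial\Omega$ contains no non-constant Lipschitz curve then one can
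take $A_\Omega=(\delta\wedge1)I$, with $\delta=\dist(\cdot,F)$ as in
Section~\ref{S3}. Indeed the flow of a tangent field preserves
$F\subseteq\partial\Omega$, so the field vanishes on $F$. The last example is
at the opposite extreme.

\begin{exam}\label{xlayers}
Let $\Omega=E\times\Ri^{d-1}$ with $E\subseteq\Ri$ measurable, and write
$F=F_0\times\Ri^{d-1}$. Then I$\Leftrightarrow$II for all $C\in\cc_1$.

To see this, note that tangency of $b$ reads
$\int u\,\partial_1(\varphi b_1)=0$, which forces $b_1=0$ on $F$. So if $C$
satisfies Condition~II then it is tangent to every half-space $\{x_1<z\}$
with $z\in F_0$. These half-spaces satisfy Condition~I by
Theorem~\ref{tmain}. The sets satisfying Condition~I form a $\sigma$-algebra.
It therefore contains $Z\times\Ri^{d-1}$ whenever $Z$ is a component of
$\Ri\setminus F_0$ or a Borel subset of $F_0$. Up to a null set, $\Omega$ is
a countable union of such sets.

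Now let $E$ be the union of the gaps of even generation of the middle-third
Cantor set, and let $\beta=\log2/\log3$. Then $F_0$ is the Cantor set. Each
interval in its construction meets both $E$ and $E^{\rm c}$ in at least a
fixed proportion of its length. So for every ball $V$ meeting $F$ one has
$\omega_V(t)\geq\kappa^{-1}t^{1-\beta}$ for small $t$. Thus
$\Sigma_1\Omega=F$, which has dimension $d-1+\beta$ and is not $1$-polar.
Hence (ii) does not imply (i) in Theorem~\ref{tmain} without some hypothesis
such as accessibility.
\end{exam}

\begin{thebibliography}{ERS2}

\bibitem[AH]{AH} Adams, D.R. and Hedberg, L.I., \emph{Function spaces and
potential theory}. Springer, 1996.

\bibitem[Bha]{Bha} Bhatia, R., \emph{Matrix analysis}. Springer, 1997.

\bibitem[BBC]{BBC} Bogdan, K., Burdzy, K. and Chen, Z.-Q., Censored stable
processes. \emph{Probab. Theory Related Fields} \textbf{127} (2003), 89--152.

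\bibitem[ER]{ER} ter Elst, A.F.M. and Robinson, D.W., Invariant subspaces of
submarkovian semigroups. \emph{J. Evol. Equ.} \textbf{8} (2008), 661--671.

\bibitem[ERS1]{ERS1} ter Elst, A.F.M., Robinson, D.W. and Sikora, A., Flows
and invariance for elliptic operators. arXiv:0903.5482 (2009).

\bibitem[ERS2]{ERS2} ter Elst, A.F.M., Robinson, D.W. and Sikora, A., Flows
and invariance for degenerate elliptic operators. \emph{J. Aust. Math. Soc.}
\textbf{90} (2011), 317--339.

\bibitem[FOT]{FOT} Fukushima, M., Oshima, Y. and Takeda, M., \emph{Dirichlet
forms and symmetric Markov processes}. De Gruyter, 1994.

\bibitem[HM]{HM} Herron, D.A. and Meyer, D., Quasicircles and bounded turning
circles modulo bi-Lipschitz maps. arXiv:1006.2929 (2010).

\bibitem[LR]{LR} Lehrb\"ack, J. and Robinson, D.W., Uniqueness of diffusion
on domains with rough boundaries. \emph{Nonlinear Anal.} \textbf{131} (2016),
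60--80.

\bibitem[MS]{MS} Martio, O. and Sarvas, J., Injectivity theorems in plane and
space. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{4} (1979),
383--401.

\bibitem[Mat]{Mat} Mattila, P., \emph{Geometry of sets and measures in
Euclidean spaces}. Cambridge University Press, 1995.

\bibitem[PS]{PS} Phillips, R.S. and Sarason, L., Elliptic-parabolic equations
of the second order. \emph{J. Math. Mech.} \textbf{17} (1968), 891--917.

\bibitem[RS1]{RS1} Robinson, D.W. and Sikora, A., Degenerate elliptic
operators: capacity, flux and separation. \emph{J. Ramanujan Math. Soc.}
\textbf{22} (2007), 385--408.

\bibitem[RS2]{RS2} Robinson, D.W. and Sikora, A., $L_1$-uniqueness of
degenerate elliptic operators. \emph{Studia Math.} \textbf{203} (2011),
79--103.

\bibitem[Roh]{Roh} Rohde, S., Quasicircles modulo bilipschitz maps.
\emph{Rev. Mat. Iberoamericana} \textbf{17} (2001), 643--659.

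\bibitem[Ste]{Ste} Stein, E.M., \emph{Singular integrals and
differentiability properties of functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
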